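\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tail}{\overline{\mu}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Extreme value theory and Poisson statistics for the two-dimensional stochastic Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the law of the largest enstrophy reached over a long time by the two-dimensional Navier--Stokes equations, with arbitrary viscosity and white noise on finitely many Fourier modes. Under a condition on the dominant circle of forced wave numbers, the stationary enstrophy has an exponential tail with an explicit rate, extreme states concentrate on that circle, and maxima obey a Gumbel law. Clusters of exceedances are Poisson for discrete sampling, in continuous time and in all intermediate regimes, with an explicit rescaling. The main step is a lower bound on the probability of following a flow that may be strongly unstable, which we deduce from a Borsuk--Ulam theorem. We also prove the Poisson law for visits to small balls around every point in the support of the stationary measure.
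\end{abstract}

\noindent\textbf{MSC2020:}\quad 60G70, 60H15, 35Q30, 37A50

\tableofcontents

\section{Introduction}

Randomly forced fluid equations are basic models of the atmosphere and the ocean. A natural question about such a model is how violent the flow becomes during a long observation, and how often this happens.

We study this question for the vorticity equation on the torus $\bR^2/2\pi\bZ^2$,
\begin{equation}\label{NS}
dw_t=(\nu\Delta w_t-\cK w_t\cdot\nabla w_t)\,dt+Q\,dW_t ,
\end{equation}
where $\cK$ is the Biot--Savart operator and $Q$ multiplies the $k$-th Fourier mode by a number $q_k\ge0$. Only finitely many modes are forced. The observable is the enstrophy $V(w)=\|w\|_{L^2}^2$. For the stationary solution, observed continuously or with a time step $h$, we look for a centering $\beta_T$ and a scale $\theta$ such that
\begin{equation}\label{problem}
\lim_{T\to\infty}\bP\Big(\theta\big(\max_{t\le T}V(w_t)-\beta_T\big)\le x\Big)
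\end{equation}
exists and is nondegenerate. Under the assumptions of Section \ref{sec:main} the limit is $\exp(-e^{-x})$, and
\[
\theta=\nu\min_{k}\frac{|k|^2}{q_k^2}.
\]

This is the value for the linear Stokes equation, where the cheapest way to create enstrophy is to excite the circle of wave numbers on which the minimum is attained. Vorticity fields carried by one circle are steady Euler flows, so the same strategy is formally available in \eqref{NS}. However, except on the first circle, these flows are in general unstable \cite{MS}, with growth rate of order $\sqrt u$ at enstrophy $u$. The noise need not act on the unstable modes. So it is not clear that the strategy has a usable probability, nor that the tail of $V$ is regular enough for \eqref{problem} to exist.

Our proof has three steps. First, a monotone combination of energy and enstrophy shows that a solution stays near the circle if its low modes vanish at a few prescribed times. We build a sphere of noise paths on which translations act, and a Borsuk--Ulam theorem gives a point of this sphere where those modes do vanish. This determines the tail up to an error slightly larger than $\sqrt u$ in the exponent. Second, a small shift of the noise over a time slightly longer than $u^{-1/2}$ turns this estimate into an exact exponential law for the overshoot. Third, near a high level the enstrophy behaves like a Brownian motion with drift, which gives the rate of extreme events for every sampling step.

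\subsection{Literature Review}

General accounts of extreme value theory are \cite{LLR} for stochastic processes and \cite{Book} for dynamical systems.

Our starting point is the work of Flandoli, Galatolo, Giulietti and Vaienti \cite{FGGV}. They prove an extreme value law and Poisson statistics for visits to small balls by an elliptic SDE in $\bR^d$, with globally Lipschitz drift, sampled at a fixed step. One of their motivations is a Navier--Stokes system that has been discretized and cut off. They also show that their normalization fails in continuous time. Marinucci and Galatolo \cite{MG} treat weakly confining drifts, again at a fixed step. Both papers rely on transition densities, which are not available for \eqref{NS}. In continuous time, maxima of one-dimensional diffusions are classical \cite{Davis}, and Kunz \cite{Kunz} studied the maximal norm of reversible diffusions in $\bR^d$. The passage from discrete to continuous sampling is well understood for Gaussian processes \cite{Pit}.

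For \eqref{NS}, Hairer and Mattingly \cite{HM06,HM08} proved unique ergodicity and exponential mixing. Exponential \emph{upper} bounds for the tail of the enstrophy are standard \cite{BKL,KS}. We know of no earlier matching lower bound, and of no extreme value law for this equation. Small-noise large deviations and optimal paths are studied in \cite{BC,BLZ}, among others. Our limit is different: writing $w=\sqrt u\,\omega$ and speeding up time by $\sqrt u$ gives viscosity $\nu u^{-1/2}$, so the noise and the viscosity vanish together. Related recent work concerns transverse instability under degenerate forcing \cite{HS} and condensation in an inviscid limit \cite{SW}.

Several tools are borrowed. The monotonicity of quadratic forms built from energy and enstrophy was combined with degree theory by Constantin, Foias, Kukavica and Majda \cite{CFKM}, to construct deterministic solutions backward in time. The topological lemma is a known Borsuk--Ulam theorem for cyclic $p$-groups \cite{Bartsch,Crabb}. The use of It\^o's formula to control the stationary law of a quadratic functional comes from Kuksin \cite{Kuksin} and Shirikyan \cite{Shirikyan}. Proposition \ref{prop:poisson} is a variant of Leadbetter's conditions \cite{LLR}.

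\section{Main Results}\label{sec:main}

Let $\cX$ be the space of real mean-zero $L^2$ functions on the torus, with norm $\|\cdot\|$. Let $(e_k)_{k\in\bZ^2\setminus\{0\}}$ be its orthonormal trigonometric basis, where $e_k$ and $e_{-k}$ are multiples of the sine and cosine of $k\cdot x$. In \eqref{NS}, $\nu>0$ is arbitrary, $Qe_k=q_ke_k$, and $W$ is a standard Brownian motion in $\cN=\operatorname{span}\{e_k:q_k>0\}$. We use two assumptions.
\begin{description}
\item[ND] (Hypoellipticity) We have $q_k=q_{-k}$. The set $\{k:q_k>0\}$ is finite, generates $\bZ^2$, and contains two vectors of different lengths.
\item[S] (Dominant shell) The set where $q_k/|k|$ is maximal is a full circle $\{k\in\bZ^2:|k|^2=m\}$. This circle contains a vector $k_*$ whose coordinates have greatest common divisor equal to $1$ or to a prime power.
\end{description}

\begin{remark}
If $q_k$ depends only on $|k|$, the first part of \textbf{S} just excludes ties between circles. It holds for a force of constant amplitude on an annulus, with the innermost circle dominant. The arithmetic condition holds for every circle with $m<36$ or with $m$ squarefree. The modes with $|k|^2<m$ need not be forced.
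\end{remark}

Under \textbf{ND} there is a unique stationary measure $\mu$ \cite{HM06}. We write $\bP$ for the law of the stationary solution, $V_t=V(w_t)$, and
\[
\tail(u)=\mu(V>u),\qquad \theta=\nu\min_{q_k>0}|k|^2/q_k^2 .
\]
Under \textbf{S}, let $\Pi$ be the projection onto the modes with $|k|^2=m$, let $w^\perp=w-\Pi w$, and let $q$ be the common value of $q_k$ on these modes. Thus $\theta=\nu m/q^2$.

\begin{theorem}\label{thm:tail}
Assume \textbf{ND} and \textbf{S}. As $u\to\infty$,
\begin{enumerate}
\item[(a)] $\log\tail(u)=-\theta u+O\big(\sqrt u\,(\log\log u)^2\big)$;
\item[(b)] $\tail(u+x)/\tail(u)\to e^{-\theta x}$ for every $x\in\bR$;
\item[(c)] $\bE\big[\|\nabla w_0^\perp\|^2\,\big|\,V_0>u\big]=o(u)$.
\end{enumerate}
\end{theorem}

By (c), a state of extreme enstrophy, divided by its norm, is close in $H^1$ to a steady Euler flow on the dominant circle.

We next describe extremes in time. The observation times are $\bT_h=\{0,h,2h,\dots\}$ for $h>0$, and $\bT_0=[0,\infty)$. Put $M_{T,h}=\sup\{V_t:t\in\bT_h\cap[0,T]\}$. To count clusters, let $b$ be the least multiple of $h$ with $b\ge1$, and let $b=1$ if $h=0$. Let $N_{T,h}(u)$ be the number of integers $0\le j<\lfloor T/b\rfloor$ such that $V_t>u$ for some $t\in\bT_h\cap[jb,(j+1)b)$.

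Let $\mathfrak e$ be a standard exponential variable and $\mathsf B$ an independent Brownian motion. For $\delta>0$ define
\begin{equation}\label{Theta}
\Theta(\delta)=\bP\big(\mathfrak e+\sqrt2\,\mathsf B_{j\delta}-j\delta\le0\ \ \forall j\ge1\big)
=\exp\Big(-2\sum_{j\ge1}\frac1j\,\bP\big(\mathsf B_1>\sqrt{j\delta/2}\,\big)\Big).
\end{equation}
The second equality follows from Spitzer's identity. This is a classical function of sequential analysis \cite{Siegmund}. It is continuous, it tends to $1$ as $\delta\to\infty$, and $\Theta(\delta)/\delta\to1$ as $\delta\to0$. With $\kappa=\kappa(u)=2\nu m\theta u$, set
\begin{equation}\label{rate}
\lambda(u,h)=\frac{\Theta(\kappa h)}{h}\,\tail(u)\quad(h>0),\qquad \lambda(u,0)=\kappa\,\tail(u).
\end{equation}

\begin{theorem}\label{thm:evl}
Assume \textbf{ND} and \textbf{S}. Let $u_n\to\infty$, let $h_n\ge0$ be bounded, and suppose that $T_n\lambda(u_n,h_n)\to\tau\in(0,\infty)$. Then
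\[
\bP(M_{T_n,h_n}\le u_n)\to e^{-\tau},\qquad
\bP\big(N_{T_n,h_n}(u_n)=k\big)\to\frac{e^{-\tau}\tau^k}{k!}\quad(k\ge0).
\]
\end{theorem}

\begin{corollary}[Gumbel law]\label{cor:gumbel}
Assume \textbf{ND} and \textbf{S}, fix $h\ge0$, and let $\beta_T=\inf\{u\ge1:T\lambda(u,h)\le1\}$. Then $\beta_T=\theta^{-1}\log T+O((\log T)^{1/2+\epsilon})$ for every $\epsilon>0$, and
\[
\lim_{T\to\infty}\bP\big(\theta(M_{T,h}-\beta_T)\le x\big)=\exp(-e^{-x}),\qquad x\in\bR .
\]
\end{corollary}

\begin{remark}
The extremal index is $\Theta(\kappa h)$. For fixed $h>0$ it tends to $1$, and the normalization is $(T/h)\tail(u)\to\tau$. Clustering appears when $h$ is of order $1/u$. In continuous time the normalization is $2\nu m\theta\,u\,T\,\tail(u)\to\tau$.
\end{remark}

Our last result extends the two theorems of \cite{FGGV}, for their own observable, to the full equation \eqref{NS}. It does not use \textbf{S}.

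\begin{theorem}\label{thm:balls}
Assume \textbf{ND}. Let $h>0$ and $x_0\in\operatorname{supp}\mu$. Let $B_n\subset\cX$ be balls centered at $x_0$ with $n\mu(B_n)\to\tau\in(0,\infty)$. Under $\bP$, the sum $\sum_{j<n}1_{B_n}(w_{jh})$ converges in law to a Poisson variable of mean $\tau$.
\end{theorem}

\begin{remark}
We do not know whether Theorem \ref{thm:tail} holds without \textbf{S}, and we do not claim that the error in (a) is optimal. The arithmetic condition is used only in Section \ref{sec:topology}.
\end{remark}

\subsection{Organization of the paper}

Section \ref{sec:balance} collects estimates from the enstrophy balance, including the upper bound in Theorem \ref{thm:tail}(a). Section \ref{sec:lower} proves the lower bound, and Section \ref{sec:regular} proves parts (b) and (c). Theorems \ref{thm:evl} and \ref{thm:balls} and Corollary \ref{cor:gumbel} are proved in Section \ref{sec:poisson}.

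\section{Enstrophy balance, moments and stability lemmas}\label{sec:balance}

\textbf{Notations.} Put $\Lambda=-\Delta$ and $B(v,w)=\cK v\cdot\nabla w$. We write $\bP_x$ for the law of the solution started at $x$, and $P_t$ for the Markov semigroup. The notation $\mu(f;E)$ means $\int_Ef\,d\mu$. Constants $C,c>0$ may change from line to line and depend on $\nu$ and $Q$. Set
\[
I(w)=\|\nabla w\|^2,\quad J(w)=\|Qw\|^2,\quad D=\nu I-\theta J,\quad \sigma=\sum_kq_k^2,\quad \bar q=\max_kq_k .
\]
Then $I\ge V$ and $D\ge0$. Under \textbf{S},
\begin{equation}\label{defect}
c\|\nabla w^\perp\|^2\le D\le\nu\|\nabla w^\perp\|^2,\qquad |I-mV|+|J-q^2V|\le CD .
\end{equation}

We use the standard theory of \eqref{NS} from \cite[Chapter 2]{KS}. Solutions belong to $C([0,t];\cX)\cap L^2(0,t;H^1)$, we have $\mu(\|\Lambda w\|^2)<\infty$, and
\begin{equation}\label{ito}
dV_t=(\sigma-2\nu I)\,dt+2\ip{Qw_t}{dW_t}.
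\end{equation}
The nonlinearity satisfies
\[
\ip{B(v,w)}{w'}=-\ip{B(v,w')}{w},\qquad \ip{B(w,w)}{\Lambda^{-1}w}=0,\qquad B(\Pi w,\Pi w)=0 .
\]
Splitting the Fourier series at $|k|=L\ge2$ gives
\begin{equation}\label{BG}
\|\cK\xi\|_\infty\le C\sqrt{\log L}\,\|\xi\|+CL^{-1}\|\nabla\xi\| ,\qquad\text{in particular}\quad\|\cK\xi\|_\infty\le C\|\nabla\xi\| .
\end{equation}

The following form of exponential mixing is needed only in Section \ref{sec:poisson}.

\begin{theorem}[\cite{HM08}, Theorem 1.4]\label{thm:HM}
Assume \textbf{ND}. For every small $\eta>0$ there are $C,\gamma_0>0$ such that, for bounded Lipschitz $\phi:\cX\to\bR$,
\[
|P_t\phi(x)-\mu(\phi)|\le Ce^{\eta\|x\|^2-\gamma_0t}\big(\|\phi\|_\infty+\operatorname{Lip}\phi\big).
\]
\end{theorem}

In \cite{HM08} this is stated for differentiable $\phi$. The Lipschitz case follows by projecting onto finitely many modes and mollifying.

\subsection{Exponential estimates}

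Let $0<\alpha\le\theta$, put $dW^\alpha=dW-2\alpha Qw\,dt$, and let $\gamma$ be a progressively measurable, locally square integrable process in $\cN$. By \eqref{ito},
\begin{equation}\label{super}
Z_t=\exp\Big(\alpha V_t-\alpha\sigma t+2\alpha\int_0^t(\nu I-\alpha J)\,ds+\int_0^t\ip{\gamma}{dW^\alpha}-\frac12\int_0^t\|\gamma\|^2ds\Big)
\end{equation}
equals $e^{\alpha V_0}$ times the stochastic exponential of $\int\ip{2\alpha Qw+\gamma}{dW}$. Hence $Z$ is a positive supermartingale. Note that $\nu I-\alpha J\ge D$.

\begin{lemma}\label{lem:finite}
For $x\in\cX$, $t,u>0$ and $0<\alpha\le\theta$:
\begin{enumerate}
\item[(i)] $\bP_x(\sup_{s\le t}V_s\ge u)\le e^{\alpha(V(x)+\sigma t-u)}$;
\item[(ii)] $\bP_x(\sup_{s\le t}V_s\ge u)\le\exp\big(-(u-V(x)-\sigma t)_+^2/(8\bar q^2ut)\big)$;
\item[(iii)] $\bP_x(\int_0^tI\,ds\ge u)\le e^{\theta(V(x)+\sigma t-\nu u)/2}$;
\item[(iv)] $\bE_xe^{\theta V_t/2}\le C\exp(\theta e^{-\nu t}V(x)/2)$.
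\end{enumerate}
\end{lemma}

\begin{proof}
Items (i) and (iii) follow from \eqref{super} with $\gamma=0$, taking $\alpha=\theta/2$ for (iii). Until $V$ reaches $u$, the martingale in \eqref{ito} has quadratic variation at most $4\bar q^2ut$, which gives (ii). For (iv), let $\alpha(s)=\frac\theta2e^{-\nu(t-s)}$. The drift of $e^{\alpha(s)V_s}$, divided by this process, is $\alpha(\nu V+\sigma-2\nu I+2\alpha J)\le\alpha\sigma$. Moreover $\int_0^t\alpha\le\theta/(2\nu)$.
\end{proof}

Apply It\^o's formula to a primitive of a function $\psi\in C^1_b(\bR)$. Stationarity gives
\begin{equation}\label{flux}
\mu\big(\psi(V)(2\nu I-\sigma)\big)=2\mu\big(\psi'(V)J\big).
\end{equation}

\begin{lemma}\label{lem:moment}
Let $0<\alpha<\theta$, $\epsilon=1-\alpha/\theta$ and $u\ge1+\sigma/(\nu\epsilon)$. Then
\begin{equation}\label{monotone}
\mu(Ie^{\alpha V};V\ge u)\le C\epsilon^{-1}u\,e^{\alpha u}\,\tail(u-1).
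\end{equation}
Consequently, for all large $A$,
\begin{equation}\label{upper}
\mu\big(e^{(\theta-1/A)V}\big)\le e^{CA},\qquad \tail(A^2)\le e^{-\theta A^2+CA}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi$ increase smoothly from $0$ on $(-\infty,u-1]$ to $1$ on $[u,\infty)$, with $\chi'\le2$. Let $\psi_L(v)=e^{\alpha v}/(1+e^{\alpha v}/L)$, so that $\psi_L'\le\alpha\psi_L$. Using $\psi=\chi\psi_L$ in \eqref{flux}, we find
\[
\mu\big(\psi(V)(2\nu I-\sigma-2\alpha J)\big)\le2\mu\big(\chi'(V)\psi_L(V)J\big)\le Cue^{\alpha u}\tail(u-1).
\]
On $\{V\ge u-1\}$ we have $2\nu I-\sigma-2\alpha J\ge2\nu\epsilon I-\sigma\ge\nu\epsilon I$. Letting $L\to\infty$ proves \eqref{monotone}. The choice $\alpha=\theta-1/A$, $u=1+\sigma\theta A/\nu$ gives the first bound in \eqref{upper}. Markov's inequality gives the second.
\end{proof}

\subsection{Stability}

\begin{lemma}\label{lem:stab}
Let $w$ solve \eqref{NS}. Let $\tilde w$ solve the same equation, with the same noise and an additional bounded force $f_s\,ds$. Put $\xi=\tilde w-w$ and, for $L\ge2$,
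\[
G=\int_0^t\big(\sqrt{\log L}\,\|\nabla w\|+L^{-2}\|\nabla w\|^2\big)ds .
\]
Then
\[
\sup_{s\le t}\|\xi_s\|^2+\int_0^t\|\nabla\xi\|^2ds\le Ce^{CG}\Big(\|\xi_0\|+\int_0^t\|f\|\,ds\Big)^2 .
\]
\end{lemma}

\begin{proof}
We have $\frac12\frac d{ds}\|\xi\|^2+\nu\|\nabla\xi\|^2=-\ip{B(\xi,w)}{\xi}+\ip f\xi$. By \eqref{BG},
\[
|\ip{B(\xi,w)}\xi|\le\tfrac\nu2\|\nabla\xi\|^2+C\big(\sqrt{\log L}\,\|\nabla w\|+L^{-2}\|\nabla w\|^2\big)\|\xi\|^2 .
\]
Gronwall's lemma completes the proof.
\end{proof}

\section{Rare Events Via Symmetry}\label{sec:lower}

In this section we prove the lower bound in Theorem \ref{thm:tail}(a). A wave number $l$ is called \emph{low} if $0<|l|^2<m$. We write $e=e_{k_*}$.

\subsection{A Borsuk--Ulam lemma}\label{sec:topology}

\begin{lemma}\label{lem:BU}
Let $N>1$ be a power of a prime $\mathsf p$, and let $\omega=e^{2\pi i/N}$. Let $d_1,\dots,d_R$ be integers not divisible by $N$, and let $n>NR$. Suppose that $\Phi$ is a continuous map from the unit sphere $S^{2n-1}\subset\bC^n$ to $\bC^R$ with $\Phi_j(\omega c)=\omega^{d_j}\Phi_j(c)$ for all $j$. Then $\Phi$ has a zero.
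\end{lemma}

\begin{proof}
We recall the usual argument. The complex $K$-ring of the lens space $S^{2n-1}/\bZ_N$ is $\bZ[x]/(x^N-1,(1-x)^n)$, where $x$ is the class of the line bundle $\mathcal L$ given by the standard character \cite[\S2.7]{Atiyah}. A map $\Phi$ without zeros is a nowhere vanishing section of $\bigoplus_j\mathcal L^{d_j}$. The Euler class $\prod_j(1-x^{d_j})$ then vanishes in this ring. Substituting $x=\omega$ shows that $(1-\omega)^n$ divides $\prod_j(1-\omega^{d_j})$ in $\bZ[\omega]$. The field norm of $1-\omega$ is $\mathsf p$. The field norm of the product is a nonzero integer of modulus at most $2^{NR}$. Hence $\mathsf p^n\le2^{NR}$, a contradiction.
\end{proof}

We now choose a translation that fixes $e$ and acts nontrivially on every low mode. Write $k_*=gk'$, where $k'$ is primitive and $g$ is a power of a prime $\mathsf p$, possibly $g=1$. Complete $k'$ to a basis $(k',k'')$ of $\bZ^2$. Choose a power $N>g$ of $\mathsf p$ such that $|l''|<N/g$ for every low $l=l'k'+l''k''$. Choose $\zeta\in\bZ^2$ with $k'\cdot\zeta=N/g$ and $k''\cdot\zeta=1$.

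Then $k_*\cdot\zeta=N$. If $l$ is low and $N$ divides $l\cdot\zeta=l'N/g+l''$, then $l''=0$ and $g$ divides $l'$. This puts $l$ in $\bZ k_*$, which is impossible. So $N$ does not divide $l\cdot\zeta$ for any low $l$.

Let $U_\phi v=v(\cdot+\phi\zeta)$ for $\phi\in\bR/2\pi\bZ$. These orthogonal maps preserve $\cN$, commute with $\Lambda$, $Q$ and $\Pi$, and satisfy $U_\phi B(v,w)=B(U_\phi v,U_\phi w)$. The map $U_{2\pi/N}$ fixes $e$. It multiplies the complex Fourier coefficient of a low index $l$ by $\omega^{l\cdot\zeta}\ne1$.

\subsection{The controlled equation}

Let $A$ be large and put
\[
a(t)=e^{\nu mt},\qquad T=\frac{\log A}{\nu m},\qquad S=KA .
\]
We will fix two small constants $a_0$ and $\varepsilon$ and a large constant $K$, in this order. On $[-S,T]$ consider
\begin{equation}\label{controlled}
dw=\big(-\nu\Lambda w-B(w,w)+f(t,w)\big)dt+Q\,dW,\qquad
f(t,w)=\begin{cases}\nu ma_0e,&t<0,\\ 2\nu m\Pi w,&t\ge0.\end{cases}
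\end{equation}
The first phase erases the initial condition, and the second raises the amplitude to order $A$.

Put $z(t)=Q(W(t)-W(T))$ and $y=w-z$. For every continuous path $W$, the function $y$ solves a well-posed deterministic equation and depends continuously on $z$ and $y(-S)$. We call $W$ \emph{quiet} if
\[
\|W(t)-W(T)\|\le\varepsilon\rho(t)\quad\text{on }[-S,T],\qquad\text{where }\rho(t)=\min\{1,a(t)^{-1/2}\}.
\]

Let $0=t_0<\dots<t_{j_*}=T$ consist of the points $0,T/2,T$, the points $(9/8)^i$ lying in $[0,T/2]$, and the points $T-(9/8)^i$ lying in $[T/2,T]$, where $i\ge0$. Then $j_*\le C\log\log A$ and
\begin{equation}\label{grid}
t_j-t_{j-1}\le1+\tfrac18\min\{t_{j-1},T-t_j\}.
\end{equation}
For each $c>0$, the sums $\sum_je^{-ct_j}$ and $\sum_je^{-c(T-t_j)}$ are bounded uniformly in $A$.

\begin{lemma}\label{lem:path}
The constants $a_0$ and $\varepsilon$ can be chosen so that the following holds for quiet $W$. All constants are independent of $A$ and $K$.
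\begin{enumerate}
\item[(i)] If $\|w(-S)\|\le r$, then $\|w(t)\|\le C_r\max\{1,a(t)\}$ on $[-S,T]$.
\item[(ii)] Suppose that $y(-S)=a_0e$ and that all low Fourier coefficients of $y$ vanish at the times $t_1,\dots,t_{j_*}$. Then
\[
\|y(T)\|\ge a_0A/2,\qquad \int_0^T\|\nabla y^\perp\|^2dt\le CA .
\]
\item[(iii)] Let $y$ be as in (ii). Let $\tilde w=\tilde y+\tilde z$ be a solution driven by another quiet path, with $\|\tilde w(-S)\|\le r$. Then
\[
\|\tilde y(T)-y(T)\|^2+\int_0^T\|\nabla(\tilde y-y)\|^2dt\le e^{C_rA}\big(e^{-\nu S}+\sup_t\|\tilde z-z\|^2\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $z$ lies in the finite-dimensional space $\cN$, we have
\begin{equation}\label{smooth}
\|B(v,z)\|\le C\|v\|\|z\|,\qquad|\ip{B(z,v)}{v'}|\le C\|z\|\|v\|\|\nabla v'\| .
\end{equation}
The same bounds hold with any element of $\cN$ in place of $z$. We take $\varepsilon$ so small that $\|z\|\le1$.

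\textbf{Step 1.} For $t\le0$ write $y=a_0e+v$. Then $\dot v=-\nu\Lambda(v+z)-B(w,w)$. Since $B(e,e)=0$,
\[
\ip{B(w,w)}v=\ip{B(z+v,a_0e)}v+\ip{B(w,z)}v .
\]
The right side has modulus at most $C(a_0+\varepsilon)\|v\|^2+C\varepsilon\|v\|$. For small $a_0$ and $\varepsilon$ we get
\begin{equation}\label{phase1}
\|y(t)-a_0e\|\le e^{-\nu(t+S)/2}\|y(-S)-a_0e\|+C\varepsilon,\qquad t\le0 .
\end{equation}

\textbf{Step 2.} For $t\ge0$ we have $\dot y=-\nu\Lambda y+2\nu m\Pi y-B(y,y)+F$, where
\[
F=(2\nu m\Pi-\nu\Lambda)z-B(y,z)-B(z,y)-B(z,z).
\]
Now $\ip{B(z,y)}y=0$ and $\ip{B(\Pi y,z)}{\Pi y}=-\ip{B(\Pi y,\Pi y)}z=0$. Therefore $|\ip Fy|\le C\|z\|\|y\|(1+\|y^\perp\|)$. Also
\[
\tfrac d{dt}\|y\|^2=2\nu m\|\Pi y\|^2-2\nu\|\nabla y^\perp\|^2+2\ip Fy .
\]
Young's inequality yields
\begin{equation}\label{growth}
-C\|\nabla y^\perp\|^2-C\|z\|(1+\|y\|^2)\le\tfrac d{dt}\|y\|^2-2\nu m\|y\|^2\le C\|z\|(1+\|y\|^2).
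\end{equation}
Since $\int_0^T\|z\|\,dt\le C\varepsilon$, the upper bound and \eqref{phase1} prove (i).

\textbf{Step 3.} Let $\Gamma=1-m\Lambda^{-1}$ and $H(y)=\ip{\Gamma y}y$. This form is the enstrophy minus $m$ times the energy, so $\ip{B(y,y)}{\Gamma y}=0$. Moreover $\Gamma\Pi=0$, and $\|\nabla\Gamma y\|$ is comparable to $\|\nabla y^\perp\|$. From $\Lambda=m+\Lambda\Gamma$ we obtain
\[
\tfrac d{dt}H+2\nu mH+2\nu\|\nabla\Gamma y\|^2=2\ip F{\Gamma y}.
\]
By \eqref{smooth}, the right side is at most $C\|z\|(1+\|y\|)\|\nabla y^\perp\|$. In the situation of (ii), part (i) then gives
\[
\tfrac d{dt}H+2\nu mH+c\|\nabla y^\perp\|^2\le C\varepsilon^2a(t).
\]
We have $H(y(0))\le C\varepsilon^2$ by \eqref{phase1}. We also have $H(y(t_j))\ge0$, because $\Gamma$ is negative only on low modes. Multiply by $a^2$ and integrate over $[0,t_j]$ to get
\[
\int_0^{t_j}a^2\|\nabla y^\perp\|^2dt\le C\varepsilon^2a(t_j)^3 .
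\]
Together with \eqref{grid}, this implies
\begin{align*}
\int_{t_{j-1}}^{t_j}\|\nabla y^\perp\|^2dt&\le C\varepsilon^2\frac{a(t_j)^3}{a(t_{j-1})^2}\le C\varepsilon^2A\,e^{-\frac34\nu m(T-t_j)},\\
\int_{t_{j-1}}^{t_j}\frac{\|\nabla y^\perp\|^2}{a^2}\,dt&\le C\varepsilon^2\frac{a(t_j)^3}{a(t_{j-1})^4}\le C\varepsilon^2e^{-\frac58\nu mt_{j-1}} .
\end{align*}
Summing the first line gives the integral bound in (ii). Summing the second and using the lower bound in \eqref{growth} gives $\|y(T)\|^2/A^2\ge\|y(0)\|^2-C\varepsilon$. This is at least $a_0^2/4$ if $\varepsilon$ is small compared with $a_0$.

\textbf{Step 4.} Put $\xi=\tilde y-y$ and $\delta z=\tilde z-z$. Then
\[
B(\tilde w,\tilde w)-B(w,w)=B(\tilde w,\xi+\delta z)+B(\xi+\delta z,w).
\]
By (i) and \eqref{smooth},
\[
\tfrac d{dt}\|\xi\|^2+\tfrac32\nu\|\nabla\xi\|^2\le4\nu m\|\xi\|^21_{t\ge0}+2|\ip{B(\xi,w)}\xi|+C_rA^2\|\delta z\|^2 .
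\]
For $t\le0$ we have $\|w\|\le a_0+C\varepsilon$ by \eqref{phase1}. For small $a_0$ and $\varepsilon$ this gives
\[
2|\ip{B(\xi,w)}\xi|=2|\ip{B(\xi,\xi)}w|\le C\|w\|\|\nabla\xi\|^2\le\tfrac\nu2\|\nabla\xi\|^2 .
\]
Hence $\|\xi(0)\|^2\le C_re^{-\nu S}+C_rA^2\sup\|\delta z\|^2$. For $t\ge0$, split $w=(\Pi y+z)+y^\perp$ and use \eqref{smooth} and \eqref{BG}:
\[
2|\ip{B(\xi,w)}\xi|\le\tfrac\nu2\|\nabla\xi\|^2+C\big(a+\|\nabla y^\perp\|^2\big)\|\xi\|^2 .
\]
By (ii), $\int_0^T(a+\|\nabla y^\perp\|^2)\,dt\le CA$. Gronwall's lemma proves (iii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:tail}(a)}

The upper bound is \eqref{upper}. For the lower bound put $\varrho=(\log\log A)^2$. Let $\bP^f$ be the law of \eqref{controlled} when $w(-S)$ has law $\mu$ and is independent of the Brownian motion $W$. Fix $r$ with $\mu(\|w\|\le r)\ge1/2$. For a suitable constant $C_0$, let $\cG$ be the event that $W$ is quiet and
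\[
\sup_t\|w(t)\|\le C_0A,\qquad\|w(T)\|\ge a_0A/3,\qquad\int_0^T\|\nabla w^\perp\|^2dt\le C_0A .
\]

\textbf{Step 1.} We prove that $\bP^f(\cG)\ge e^{-CA\varrho}$. Let $R$ be $j_*$ times the number of low wave numbers, and put $n=NR+1\le C\log\log A$. Take independent standard Brownian motions $W^1,\dots,W^n$ in $\cN$, started at time $-S$. For $c\in S^{2n-1}$ define
\[
W^{(c)}=\sum_{i=1}^n|c_i|\,U_{\arg c_i}W^i .
\]
For each fixed $c$ this is a standard Brownian motion, and $W^{(\omega c)}=U_{2\pi/N}W^{(c)}$.

Let $\Omega_0$ be the event that $\|W^i(t)-W^i(T)\|\le\varepsilon n^{-1/2}\rho(t)$ for all $i$ and $t$. It contains the event that each $W^i$ oscillates by at most $c'\varepsilon n^{-1/2}$ on $[-S,0]$, and by at most $c'\varepsilon n^{-1/2}\rho(j)$ on each $[j,j+1]\cap[0,T]$, for a small constant $c'$. A Brownian motion stays in a ball of radius $\delta$ during a time $t$ with probability at least $\exp(-C(1+t\delta^{-2}))$. By independence of increments,
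\[
\bP(\Omega_0)\ge\exp\Big(-Cn^2\Big(S+\sum_{0\le j\le T}a(j)\Big)\Big)\ge e^{-C(K+1)n^2A}.
\]
On $\Omega_0$ every $W^{(c)}$ is quiet, by the Cauchy--Schwarz inequality. The map $c_i\mapsto|c_i|U_{\arg c_i}$ is Lipschitz with values in the operators on $\cN$. Therefore the corresponding functions $z$ satisfy $\sup_t\|z^{(c)}-z^{(\tilde c)}\|\le C|c-\tilde c|$.

Fix an outcome in $\Omega_0$. Let $y^{(c)}$ be the solution driven by $W^{(c)}$ with $y^{(c)}(-S)=a_0e$. Uniqueness gives $y^{(\omega c)}=U_{2\pi/N}y^{(c)}$. Let $\Phi(c)\in\bC^R$ list the low Fourier coefficients of $y^{(c)}$ at the times $t_1,\dots,t_{j_*}$. By Lemma \ref{lem:BU}, $\Phi$ has a zero $c_*$. (If $m=1$, any $c_*$ will do.) Thus Lemma \ref{lem:path}(ii) applies to $y^{(c_*)}$.

Fix $K$ so large that the right side in Lemma \ref{lem:path}(iii) is at most $1$ whenever $|c-c_*|\le e^{-KA}$. For every such $c$ and every initial condition of norm at most $r$, the solution driven by $W^{(c)}$ then satisfies $\cG$. These $c$ have normalized surface measure at least $(e^{-KA}/3)^{2n}$. Each $W^{(c)}$ is a Brownian motion, so averaging over $c$ and applying Fubini's theorem gives
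\[
\bP^f(\cG)\ge\tfrac12\,\bP(\Omega_0)\,(e^{-KA}/3)^{2n}\ge e^{-CA\varrho}.
\]

\textbf{Step 2.} We remove the control. On $\cG$ the control is bounded, so Girsanov's theorem applies after stopping. On this event, the density of the uncontrolled law with respect to $\bP^f$ is $e^{L_-+L_+}$, where the two terms come from the two phases. Since $W$ is quiet, $L_-\ge-CS$. Since $2\nu m/q=2\theta q$,
\[
L_+=-2\theta\int_0^T\ip{Q\Pi w}{dW}-2\theta\nu m\int_0^T\|\Pi w\|^2dt .
\]
For $t\ge0$, equation \eqref{controlled} gives
\[
dV=\big(\sigma+2\nu m\|\Pi w\|^2-2\nu\|\nabla w^\perp\|^2\big)dt+2\ip{Qw}{dW}.
\]
Therefore
\[
L_++\theta V_T=\theta V_0+\theta\sigma T-2\theta\nu\int_0^T\|\nabla w^\perp\|^2dt+2\theta\int_0^T\ip{Qw^\perp}{dW}.
\]
On $\cG$ the last integral has quadratic variation at most $CA$. The part of $\cG$ where this integral is below $-A\varrho$ thus has probability at most $e^{-cA\varrho^2}$, which is less than $\frac12\bP^f(\cG)$ for large $A$. On the rest of $\cG$ we have $L_-+L_++\theta V_T\ge-CA\varrho$. The uncontrolled solution has law $\mu$ at time $T$, so
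\[
\mu\big(e^{\theta V};\ a_0^2A^2/9\le V\le C_0^2A^2\big)\ge e^{-CA\varrho}.
\]

\textbf{Step 3.} Given a large $u$, choose $A$ with $a_0^2A^2/9=u+1$, and put $\alpha=\theta-1/A$. On $\{V\le C_0^2A^2\}$ we have $e^{\theta V}\le e^{CA}e^{\alpha V}$. By \eqref{monotone} at the level $u+1$,
\[
e^{-CA\varrho}\le e^{CA}\mu(e^{\alpha V};V\ge u+1)\le e^{CA}e^{\theta u}\,\tail(u).
\]
This is the required lower bound.\qed

\section{Overshoots and the shape of extreme states}\label{sec:regular}

\subsection{Proof of Theorem \ref{thm:tail}(b)}

Fix $x\in\bR$; constants may now depend on $x$. Put
\[
A=\sqrt u,\qquad\alpha=\theta-1/A,\qquad\ell=(\log A)^{1/4},\qquad t_*=\ell/A .
\]
Integrals in time are over $[0,t_*]$. We call an event \emph{negligible} if its probability is $o(\tail(u))$. By part (a), a bound of the form $\exp(-\theta u+CA-cA\sqrt\ell)$ is enough for this.

\textbf{Step 1.} Let $E=\{V_{t_*}>u\}$, so that $\bP(E)=\tail(u)$. Outside a negligible subset of $E$,
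\begin{equation}\label{good}
\int D\,ds\le A\sqrt\ell,\qquad u/2\le V_s\le2u\quad\text{for all }s\le t_* .
\end{equation}
The first bound and the upper bound on $V_s$ follow from \eqref{super} with $\gamma=0$ and from \eqref{upper}. For the lower bound, apply Lemma \ref{lem:finite}(ii) at the first time when $V\le u/2$. The probability of reaching $u$ afterwards is at most $e^{-cu/t_*}$, which is negligible.

Next, use \eqref{super} with $\pm(s_1/s_2)\gamma$ in place of $\gamma$. For any progressively measurable $\gamma$ and $s_1,s_2>0$, this gives
\begin{equation}\label{mart}
\bP\Big(E,\ \Big|\int\ip\gamma{dW^\alpha}\Big|\ge s_1,\ \int\|\gamma\|^2ds\le s_2\Big)\le2\exp\Big(-\theta u+CA-\frac{s_1^2}{2s_2}\Big).
\end{equation}

\textbf{Step 2.} Define the bounded adapted shift
\[
\gamma_s=\frac x{2t_*}\,\frac{Qw_s}{J(w_s)}\,1\Big\{J(w_s)\ge\frac{\nu u}{4\theta}\Big\}.
\]
Then $\|\gamma\|\le C/\ell$, so $\int\|\gamma\|\,ds\le C/A$ and $\int\|\gamma\|^2ds\le C/(A\ell)$. If $V\ge u/2$ and the indicator vanishes, then $D\ge\nu u/4$. Under \eqref{good}, this can happen only on a set of times of measure at most $C\sqrt\ell/A=o(t_*)$. Hence
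\begin{equation}\label{shift}
2\int\ip{\gamma}{Qw}\,ds=x+o(1).
\end{equation}
Here and below, $o(1)$ denotes a term with a deterministic bound that tends to zero. By \eqref{mart} with $s_1=\ell^{-1/4}$, we may also assume that $\int\ip\gamma{dW^\alpha}=o(1)$. The Girsanov density of the shift is then
\begin{equation}\label{density}
\mathcal D=\exp\Big(-\int\ip\gamma{dW}-\frac12\int\|\gamma\|^2ds\Big)=e^{-\theta x+o(1)} .
\end{equation}

\textbf{Step 3.} Let $\tilde w$ solve \eqref{NS} with initial condition $w_0$ and noise $W+\int_0^\cdot\gamma\,ds$, and put $\xi=\tilde w-w$. By \eqref{defect} and \eqref{good}, $\int I\,ds\le CA\ell$, and so $\int\|\nabla w\|\,ds\le C\ell$. In Lemma \ref{lem:stab} with $L=A$ we therefore have $G\le C(\log A)^{3/4}$. Consequently
\[
\sup_s\|\xi_s\|^2+\int\|\nabla\xi\|^2ds\le A^{-2+o(1)} .
\]
Subtracting the two enstrophy balances gives
\[
V(\tilde w_{t_*})-V_{t_*}=2\int\ip{Q\gamma}{w+\xi}\,ds-2\nu\int\big(2\ip{\nabla w}{\nabla\xi}+\|\nabla\xi\|^2\big)ds+2\int\ip{Q\xi}{dW}.
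\]
The first term is $x+o(1)$ by \eqref{shift}. The second is at most $A^{-1/2+o(1)}$ in modulus. In the third, replacing $dW$ by $dW^\alpha$ changes the value by at most $t_*A^{o(1)}=o(1)$. Since $\int\|Q\xi\|^2ds\le A^{-2}$, estimate \eqref{mart} with $s_1=\ell^{-1/4}$ shows that the resulting integral is $o(1)$ outside a negligible subset of $E$.

We have found $E'\subset E$, with $\bP(E')\sim\tail(u)$, on which \eqref{density} holds and $V(\tilde w_{t_*})>u+x-o(1)$. Under $\mathcal D\,d\bP$ the process $\tilde w$ is a stationary solution. So for every $\epsilon>0$ and large $u$,
\[
\tail(u+x-\epsilon)=\bE\big[\mathcal D\,1\{V(\tilde w_{t_*})>u+x-\epsilon\}\big]\ge e^{-\theta x+o(1)}\,\tail(u).
\]
Replace $x$ by $x+\epsilon$ and let $\epsilon\to0$. This gives $\liminf\tail(u+x)/\tail(u)\ge e^{-\theta x}$ for every real $x$. The same inequality with $-x$, at the level $u+x$, gives the matching upper limit.\qed

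\medskip
Since $\tail$ is monotone, the convergence in (b) is locally uniform in $x$. Iterating it with $x=\pm1$ gives, for every $\epsilon>0$ and all large $u$,
\begin{equation}\label{potter}
\tail(u+x)\le C_\epsilon\,e^{-\theta x+\epsilon|x|}\,\tail(u),\qquad x\in\bR .
\end{equation}

\subsection{Proof of Theorem \ref{thm:tail}(c)}

By \eqref{defect} we can fix $\epsilon\in(0,\theta)$ with $|J-q^2V|\le D/(2\epsilon)$. Let
\[
\psi(v)=\frac{e^{\theta(v-u)}}{\cosh(\epsilon(v-u))},\qquad\text{so that}\quad\psi'(v)-\theta\psi(v)=-\epsilon\tanh(\epsilon(v-u))\psi(v).
\]
By \eqref{monotone}, $Ie^{(\theta-\epsilon)V}$ is integrable. Hence \eqref{flux} extends to $\psi$ by truncation. Since $\nu I=D+\theta J$, it reads
\[
2\mu(\psi(V)D)=\sigma\mu(\psi(V))-2\epsilon\,\mu\big(\tanh(\epsilon(V-u))\psi(V)J\big).
\]
Replacing $J$ by $q^2V$ and absorbing the error, we get
\[
\mu(\psi(V)D)\le\sigma\mu(\psi(V))-2\epsilon q^2\mu\big(\tanh(\epsilon(V-u))\psi(V)V\big).
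\]
Divide by $u\tail(u)$. By (b), the measures $\mu(V-u\in dx)/\tail(u)$ converge vaguely to $\theta e^{-\theta x}dx$. The bound \eqref{potter}, with $\epsilon/2$, controls the contribution of large $|x|$. The first term on the right therefore tends to $0$. The second tends to a multiple of $\int_\bR\tanh(\epsilon x)/\cosh(\epsilon x)\,dx=0$. Since $\psi\ge1$ on $[u,\infty)$, we conclude that
\begin{equation}\label{conc}
\mu(D;V>u)=o(u\tail(u)).
\end{equation}
By \eqref{defect} this is (c).\qed

\section{Poisson statistics}\label{sec:poisson}

\subsection{A criterion}

Consider a sequence of events, each determined by the path on a time interval $[0,b]$. Let $Y_0$ be the indicator of the event, and let $Y_j$ be its translate by the time $jb$. Put $p=\bE Y_0$ and $F(x)=\bE_xY_0$. The index of the sequence is left implicit.

\begin{proposition}\label{prop:poisson}
Suppose that there are integers $d\ge1$ with $dp\to0$ such that
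\begin{itemize}
\item[R1] $\sum_{i=1}^d\bE[Y_0Y_i]=o(p)$,
\item[R2] $\|P_{(d-1)b}F-p\|_{L^1(\mu)}=o(p)$.
\end{itemize}
If $np\to\tau\in(0,\infty)$, then $\sum_{j<n}Y_j$ converges in law to a Poisson variable of mean $\tau$.
\end{proposition}

\begin{proof}
Fix $s\in[0,1]$ and let $G_j=\prod_{0\le i<j}(1-sY_i)$, with empty products equal to $1$. Then $\bE G_{j+1}=\bE G_j-s\,\bE[Y_jG_j]$. By R1, replacing $G_j$ by $G_{j-d+1}$ in the last expectation costs $o(p)$. The variable $G_{j-d+1}$ is determined by the path up to time $(j-d+1)b$. The Markov property and R2 give $\bE[Y_jG_{j-d+1}]=p\,\bE G_{j-d+1}+o(p)$. Finally, $|\bE G_{j-d+1}-\bE G_j|\le dp$. Hence
\[
\bE G_{j+1}=(1-sp)\,\bE G_j+o(p)
\]
uniformly in $j$. It follows that $\bE(1-s)^{\sum_{j<n}Y_j}=\bE G_n\to e^{-s\tau}$.
\end{proof}

\subsection{Exceedances in a bounded time}

Write $p(u,h,b)=\bP(V_t>u\text{ for some }t\in\bT_h\cap[0,b))$.

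\begin{proposition}\label{prop:local}
Assume \textbf{ND} and \textbf{S}. Let $u\to\infty$ while $b\ge1$ stays bounded, and suppose that $h=0$ or that $b$ is a multiple of $h$. Then $p(u,h,b)\sim b\,\lambda(u,h)$.
\end{proposition}

\begin{proof}
By passing to subsequences we may assume that $\kappa h\to\delta\in[0,\infty]$.

\textbf{Step 1.} Work under $\bP(\,\cdot\,|V_0>u)$ and put $X_s=\theta(V_{s/\kappa}-u)$. By Theorem \ref{thm:tail}(b), $X_0$ converges in law to $\mathfrak e$. Fix $L,s_0>0$, and let $s_L$ be the first time when $|X|\ge L$. By \eqref{ito} and \eqref{defect}, before $s_L$ the drift of $X$ and the derivative of its quadratic variation are
\[
\frac\theta\kappa(\sigma-2\nu I)=-1+o(1)+O(D/u),\qquad\frac{4\theta^2J}\kappa=2+o(1)+O(D/u).
\]
By stationarity, \eqref{conc} and Theorem \ref{thm:tail}(b),
\[
\bE\Big[\int_0^{s_0\wedge s_L}\frac{D(w_{s/\kappa})}u\,ds\,\Big|\,V_0>u\Big]\le\frac{s_0\,\mu(D;V>u-L/\theta)}{u\,\tail(u)}\to0 .
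\]
Write the martingale part of $X$ as a time change of a Brownian motion independent of $X_0$. Since $L$ and $s_0$ are arbitrary, $X$ converges in law, locally uniformly, to $X^\infty_s=\mathfrak e+\sqrt2\,\mathsf B_s-s$.

Late returns are unlikely. Indeed, the Markov property and Lemma \ref{lem:finite}(i) with $\alpha=\theta$ give
\begin{equation}\label{late}
\limsup_{u\to\infty}\bP\big(X_s>0\text{ for some }s\in[s_0,\kappa b]\,\big|\,V_0>u\big)\le\bE\min\{1,Ce^{X^\infty_{s_0}}\}.
\end{equation}
The right side tends to $0$ as $s_0\to\infty$.

\textbf{Step 2.} Suppose that $\delta>0$. Decomposing according to the last exceedance,
\[
p(u,h,b)=\tail(u)\sum_{i=0}^{\lceil b/h\rceil-1}\bP\big(X_{j\kappa h}\le0\text{ for }1\le j\le i\,\big|\,V_0>u\big).
\]
If $\delta=\infty$, all terms tend to $1$ uniformly by \eqref{late}. If $\delta<\infty$, the number of terms tends to infinity. By Step 1 and \eqref{Theta}, the terms with $i\kappa h\ge s_0$ are uniformly close to $\Theta(\delta)$ when $s_0$ and then $u$ are large. This proves the claim in both cases. For $\delta<\infty$ we did not need $b$ to be a multiple of $h$.

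\textbf{Step 3.} Suppose that $\delta=0$, so that $\lambda(u,h)\sim\kappa\tail(u)$. Fix $\epsilon\in(0,1)$ and a small $\delta'>0$. Choose $h'\in\bT_h$ with $\kappa h'\to\delta'$. Then
\[
p(u,h',b)\le p(u,h,b)\le p(u-\epsilon,h',b)+\lceil b/h'\rceil\,\bP\Big(V_0\le u-\epsilon,\ \sup_{t\le h'}V_t>u\Big).
\]
By Lemma \ref{lem:finite}(ii) and \eqref{potter}, the last probability is at most
\[
C\tail(u)\sum_{i\ge0}e^{(\theta+1)i}e^{-c(i+\epsilon)^2/\delta'}\le C\tail(u)\,e^{-c\epsilon^2/\delta'} .
\]
By Step 2, every limit point of $p(u,h,b)/(b\kappa\tail(u))$ therefore lies between $\Theta(\delta')/\delta'$ and $(e^{\theta\epsilon}\Theta(\delta')+Ce^{-c\epsilon^2/\delta'})/\delta'$. Let $\delta'\to0$ and then $\epsilon\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:evl} and Corollary \ref{cor:gumbel}}

Let $Y_0$ indicate an exceedance of $u$ at a time in $\bT_h\cap[0,b)$, and write $F_u(x)=\bE_xY_0$. By Proposition \ref{prop:local}, $p\sim b\lambda(u,h)$, so $\lfloor T/b\rfloor p\to\tau$. Also $c\tail(u)\le p\le Cu\tail(u)$, so $p=e^{-\theta u+o(u)}$. We verify the assumptions of Proposition \ref{prop:poisson} with $d=\lceil u^2\rceil$.

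\textbf{Assumption R1.} For adjacent blocks, Proposition \ref{prop:local} gives
\[
\bE[Y_0Y_1]=2p(u,h,b)-p(u,h,2b)=o(p).
\]
For $t\ge1$, Lemma \ref{lem:finite}(i) with $\alpha=\theta/2$ and Lemma \ref{lem:finite}(iv) give
\[
\bP_x\Big(\sup_{[t,t+b]}V>u\Big)\le C\exp\big(\theta(e^{-\nu}V(x)-u)/2\big).
\]
Conditioning at time $b$, we obtain for $i\ge2$
\[
\bE[Y_0Y_i]\le\tail(e^{\nu/2}u)+Cp\exp\big(-\theta(1-e^{-\nu/2})u/2\big)\le Cp\,e^{-cu}.
\]
Summing over $i\le d$ proves R1.

\textbf{Assumption R2.} Fix $\epsilon\in(0,1)$ and let $\mathcal B=\{V\le2u\}$. For $y\in\mathcal B$, Lemma \ref{lem:finite}(iii) shows that $\int_0^bI\,ds\le Cu$ outside an event of $\bP_y$-probability at most $e^{-2\theta u}$. By Lemma \ref{lem:stab} with $L=2$, there is then a constant $C_1$ such that, for large $u$,
\[
F_{u+\epsilon}(y)\le F_u(x)+e^{-2\theta u}\qquad\text{whenever }y\in\mathcal B,\ \|x-y\|\le e^{-C_1u}.
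\]
Define
\[
\phi(x)=\sup_{y\in\mathcal B}\big(F_{u+\epsilon}(y)-e^{C_1u}\|x-y\|\big)_+ .
\]
Then $0\le\phi\le1$, $\operatorname{Lip}\phi\le e^{C_1u}$, and $F_{u+\epsilon}1_{\mathcal B}\le\phi\le F_u+e^{-2\theta u}$. By Proposition \ref{prop:local} and Theorem \ref{thm:tail},
\[
\|F_u-\phi\|_{L^1(\mu)}\le p-p(u+\epsilon,h,b)+\tail(2u)+e^{-2\theta u}\le(\theta\epsilon+o(1))\,p .
\]
The semigroup contracts $L^1(\mu)$, and $\mu(e^{\eta V})<\infty$ for $\eta<\theta$. So Theorem \ref{thm:HM} gives
\[
\|P_{(d-1)b}F_u-p\|_{L^1(\mu)}\le2\|F_u-\phi\|_{L^1(\mu)}+Ce^{C_1u-\gamma_0(d-1)}\le(2\theta\epsilon+o(1))\,p .
\]
Since $\epsilon$ is arbitrary, R2 holds.

Proposition \ref{prop:poisson} now gives the Poisson limit. The events $\{M_{T,h}\le u\}$ and $\{N_{T,h}(u)=0\}$ differ only through the last, incomplete block, hence by probability at most $p$. This proves Theorem \ref{thm:evl}.

For the corollary, Theorem \ref{thm:tail}(b) gives $\lambda(u+x,h)/\lambda(u,h)\to e^{-\theta x}$ locally uniformly. Hence $T\lambda(\beta_T,h)\to1$ and $T\lambda(\beta_T+x/\theta,h)\to e^{-x}$, and Theorem \ref{thm:evl} applies. The expansion of $\beta_T$ follows from Theorem \ref{thm:tail}(a).\qed

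\subsection{Proof of Theorem \ref{thm:balls}}

Since $x_0\in\operatorname{supp}\mu$ and $\mu(B_n)\to0$, the radii of the balls tend to zero.

\textbf{Step 1.} We bound the measure of annuli. Let $g(w)$ be either $\|w-x_0\|^2$ or $\ip{w-x_0}{e_k}$, where $q_k>0$. Then $dg(w_t)=g_1(w_t)\,dt+\ip{g_2(w_t)}{dW_t}$, with $g_2=2Q(w-x_0)$ or $g_2=q_ke_k$ respectively. We have $g_1\in L^1(\mu)$, because $\mu(\|\Lambda w\|^2)<\infty$ and $\|B(w,w)\|\le CI(w)$.

Given an interval $\mathcal I$ of length $\delta$, choose a smooth convex $\Psi$ with $\Psi''\ge1$ on $\mathcal I$ and $|\Psi'|\le2\delta$. It\^o's formula for $\Psi(g)$ and stationarity give $\mu(\|g_2\|^2;g\in\mathcal I)\le C\delta$. Split according to whether $|\ip{w-x_0}{e_k}|$ exceeds $\delta^{1/3}$, and use this bound for both choices of $g$. The result is
\[
\mu(\|w-x_0\|^2\in\mathcal I)\le C\delta^{1/3}.
\]
Now enclose $1_{B_n}$ between two $\delta^{-1}$-Lipschitz functions that differ only within distance $\delta$ of the boundary. Theorem \ref{thm:HM} with $\delta=e^{-3\gamma_0t/4}$ gives, uniformly in large $n$,
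\begin{equation}\label{ballmix}
|P_t1_{B_n}(x)-\mu(B_n)|\le Ce^{\eta\|x\|^2-\gamma_0t/4}.
\end{equation}

\textbf{Step 2.} Fix $t>0$. The coordinate $\ip{w_t}{e_k}$ has no atoms under $\bP_{x_0}$. Indeed, it is the sum of its value at time $t-\epsilon$, an independent Gaussian variable of variance $q_k^2\epsilon$, and a drift term that is almost surely $O(\epsilon)$. The probability of any given value is thus at most $C\epsilon^{1/4}+o(1)$ as $\epsilon\to0$. By continuity in the initial condition,
\begin{equation}\label{noreturn}
\limsup_{n\to\infty}\sup_{x\in B_n}P_t1_{B_n}(x)\le\bP_{x_0}(w_t=x_0)=0 .
\end{equation}

\textbf{Step 3.} Apply Proposition \ref{prop:poisson} with $b=h$, $Y_0=1_{B_n}(w_0)$ and $d=\lceil C_2\log(1/p)\rceil$. For large $C_2$, estimate \eqref{ballmix} gives R2. For each fixed $i_0$, estimates \eqref{ballmix} and \eqref{noreturn} give
\[
\frac1p\sum_{i=1}^d\bE[Y_0Y_i]\le o(1)+dp+C\sum_{i>i_0}e^{-\gamma_0ih/4}.
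\]
Letting $n\to\infty$ and then $i_0\to\infty$ proves R1.\qed

\end{document}
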